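# A short proof of the McCauley–Mikkelsen–Pagh theorem on set similarity search for skewed data

Claude

*Autonomous unpublished manuscript*

**Abstract.** McCauley, Mikkelsen and Pagh showed how to find, among $n$ random sets with arbitrary item frequencies, the one that is correlated with a query, in expected time $O(dn^{\rho+\varepsilon})$. Their proof analyses a weighted random branching process. We give a short, self-contained proof with a deterministic data structure. We group the rare items into disjoint blocks and store the tree of sets of blocks that occur in at least two data points. One product over the blocks bounds the error probability, and a second bounds both time and space.

## 1. The theorem

Fix constants $\alpha\in(0,1]$, $M\in(0,1)$ and $c>0$. Let $n\ge2$ and $p_1,\dots,p_d\in(0,M]$. Items of probability zero can be ignored. We identify vectors in $\{0,1\}^d$ with subsets of $[d]$.

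The data are independent random sets $x_1,\dots,x_n\subseteq[d]$, each containing item $i$ independently with probability $p_i$. An unknown target $t\in[n]$ is fixed. The query $q$ is *$\alpha$-correlated* with $x_t$: independently for each $i$, its $i$th bit is copied from $x_t$ with probability $\alpha$, and is otherwise a fresh Bernoulli($p_i$) bit. Thus $q$ is independent of $(x_j)_{j\ne t}$, and

$$\Pr[i\in q]=p_i,\qquad \Pr[i\in x_t\mid i\in q]=a_i:=\alpha+(1-\alpha)p_i .$$

The task is to preprocess the data so as to recover $t$ from $q$. The parameters of the model are known, and space is measured in machine words.

**Theorem 1** (McCauley, Mikkelsen and Pagh [9, Theorem 1]). *For every $\varepsilon>0$ there is a constant $C$ with the following property. Suppose that $\sum_i p_i\ge C\ln n$, and let $\rho$ satisfy*

$$\sum_{i=1}^d \frac{p_i^{1+\rho}}{a_i}=\sum_{i=1}^d p_i .$$

*Then there is a data structure that returns $t$ with probability at least $1-n^{-c}$, has expected query time $O(dn^{\rho+\varepsilon})$, and uses expected space $O(n^{1+\rho+\varepsilon}+dn)$.*

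Throughout, $C$ and the constants in $O(\cdot)$ depend only on $\alpha,M,c,\varepsilon$. The dimension and the frequencies may depend on $n$ in any way. The paper [9] takes $M=1/2$ and remarks that any constant $M<1$ will do.

## 2. Previous work and what is new

The only earlier proof of Theorem 1 that I know is the original one. It extends the Chosen Path algorithm of Christiani and Pagh [4], which gives the exponent $\rho$ when all $p_i$ are equal. Each set is mapped to random paths, grown with pairwise independent hash functions and with sampling thresholds that depend on the item and the depth. The analysis in [9] has three parts:

- a second-moment bound on the survival of a branching process (Lemma 5);
- a two-parameter induction that counts paths, and a count of collisions (Lemmas 6 and 7);
- three concentration arguments based on Chernoff bounds (Lemmas 10–12).

Independent repetitions then raise the success probability. Section 6 of [9] also assumes that all $p_i\le\alpha/2$.

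Several works treat related problems. Dubiner [5] analysed lexicographic bucketing for coordinates with different distributions. Gholami Davoodi et al. [7] designed decision-tree hashes for identically distributed coordinates. Ahle and Knudsen [2] improved the Chosen Path exponent for sets of given sizes, using branching random walks.

**What is new.** The proof below uses no hashing, branching process, second moment, induction or repetition. It cites no result beyond the AM–GM inequality, Markov's inequality and the union bound. It does not need $p_i\le\alpha/2$. It also establishes a stronger statement, in which only some of the items have to be useful.

**Theorem 2.** *For every $\varepsilon>0$ there is a constant $C$ with the following property. Let $\sigma\ge0$, put $I=\{i: a_i\ge p_i^{\sigma}\}$, and suppose that $\sum_{i\in I}p_i\ge C\ln n$. Then the conclusion of Theorem 1 holds with $\sigma$ in place of $\rho$. The data structure is deterministic, and its expected construction time is $O(dn^{1+\sigma+\varepsilon})$.*

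All probabilities and expectations here are over the data and the query.

**Borrowed ideas.** The ingredients are classical. Preferring rare items is the idea of prefix filtering [3], and taking conjunctions of coordinates is standard in locality-sensitive hashing [8]. We close a block when a product of frequencies becomes small, which is the stopping rule of [5, 9] with a constant in place of $1/n$. The tree is Rymon's set-enumeration tree [10], pruned by support as in frequent itemset mining [1]. Bounding a truncated union bound by $\min(1,u)\le u^\tau$ is Gallager's device [6].

## 3. Proof

### Theorem 2 implies Theorem 1

Since all $a_i\le1$, we have $\rho\ge0$. Put $\sigma=\rho+\varepsilon/2$. Every $i\notin I$ has $p_i^\sigma/a_i>1$, so

$$\sum_{i\notin I}p_i\;\le\;\sum_i\frac{p_i^{1+\sigma}}{a_i}\;\le\;M^{\varepsilon/2}\sum_i\frac{p_i^{1+\rho}}{a_i}\;=\;M^{\varepsilon/2}\sum_i p_i .$$

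Hence $I$ carries at least the constant fraction $1-M^{\varepsilon/2}$ of $\sum_ip_i$. For $C$ large enough, Theorem 2 applies with $\varepsilon/2$ in place of $\varepsilon$ and gives Theorem 1. $\square$

### Proof of Theorem 2

By weighted AM–GM, $a_i=\alpha\cdot1+(1-\alpha)p_i\ge p_i^{1-\alpha}$. So $I=[d]$ already when $\sigma=1-\alpha$, and we may assume $\sigma\le1-\alpha$. Define the constants

$$\eta=\min(\alpha,\varepsilon/3),\qquad K=4(c+1),\qquad \delta=(\eta/K)^{1/\eta},\qquad m=\lceil\log_M\delta\rceil ,$$

and put $\tau=\sigma+\eta\in(0,1]$.

#### Step 1. Blocks

For $B\subseteq I$ write $p_B=\prod_{i\in B}p_i$ and $a_B=\prod_{i\in B}a_i$.

Make each $i\in I$ with $p_i\le\delta$ a block by itself. Go through the other items of $I$ in any order, adding them to a current block $B$ and closing it as soon as $p_B\le\delta$. Since $M^m\le\delta$, every block has at most $m$ items, and fewer than $m$ items are left over. In particular $a_B\ge\alpha^m$.

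A block of the second kind has $p_B>\delta^2$, because both its last factor and the product of its earlier factors exceed $\delta$. So blocks of both kinds satisfy $p_B\ge(\delta^2/m)\sum_{i\in B}p_i$. Taking $C=2m+Km\alpha^{-m}\delta^{-2}$, we get

$$\sum_Bp_Ba_B\;\ge\;\frac{\alpha^m\delta^2}{m}\,(C\ln n-m)\;\ge\;K\ln n .$$

Each term is at most $1$, so by discarding blocks we obtain a family $\mathcal B$ with

$$K\ln n\;\le\;\mu:=\sum_{B\in\mathcal B}p_Ba_B\;\le\;K\ln n+1. \tag{1}$$

Every block has $p_B^\sigma\le a_B$, because $B\subseteq I$, and $p_B^\eta\le\delta^\eta=\eta/K$. Therefore

$$p_B\;\le\;p_B^{\tau}\;\le\;\frac{\eta}{K}\,a_B\;\le\;\frac{a_B}{4}. \tag{2}$$

Replace each data point and the query by the set of blocks it contains:

$$X_j=\{B\in\mathcal B:B\subseteq x_j\},\qquad Q=\{B\in\mathcal B:B\subseteq q\}.$$

The blocks are disjoint, so different blocks behave independently. Moreover,

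$$\Pr[B\in X_j]=\Pr[B\in Q]=p_B,\qquad \Pr[B\in X_t\mid B\in Q]=a_B .$$

#### Step 2. The data structure

Order $\mathcal B$ arbitrarily. For $V\subseteq\mathcal B$ let $L(V)=\{j:V\subseteq X_j\}$. Store the sets $X_1,\dots,X_n$ and the following tree, whose nodes are subsets of $\mathcal B$ and whose root is $\emptyset$.

- If $|L(V)|\ge2$, the children of $V$ are the sets $V\cup\{B\}$ such that $B$ comes after all blocks of $V$ and $L(V\cup\{B\})\ne\emptyset$.
- If $L(V)=\{j\}$, then $V$ is a leaf with label $j$.

**Query.** Compute $Q$. Search the tree from the root, visiting exactly the nodes $V\subseteq Q$. Among the labels $j$ encountered, return one that maximises $|Q\cap X_j|$. If no label is encountered, report failure.

#### Step 3. Correctness

Fix $j\ne t$ and let $\Delta=|Q\cap X_j|-|Q\cap X_t|$. By Markov's inequality, independence, (2) and (1),

$$
\begin{aligned}
\Pr[\Delta\ge0]\;\le\;\mathbb E\,2^{\Delta}
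&=\prod_{B\in\mathcal B}\Bigl(1-p_B+p_B\,(1+p_B)\bigl(1-\tfrac{a_B}{2}\bigr)\Bigr)\\
&\le\prod_{B\in\mathcal B}\Bigl(1-\frac{p_Ba_B}{4}\Bigr)\;\le\;e^{-\mu/4}\;\le\;n^{-c-1}.
\end{aligned}
$$

So with probability at least $1-n^{-c}$, the target $t$ is the unique maximiser of $|Q\cap X_j|$ over all $j\in[n]$.

In that case $L(Q\cap X_t)=\{t\}$. List $Q\cap X_t$ in order, and let $V$ be its shortest prefix with $L(V)=\{t\}$. Every shorter prefix lies in $X_t$ and in some other $X_j$, so $V$ is a node of the tree. It has label $t$ and is contained in $Q$. The query therefore visits it and returns $t$.

#### Step 4. Time and space

For $Y\subseteq\mathcal B$, let $N(Y)$ be the number of non-root nodes contained in $Y$. We bound $\mathbb E\,N(Y)$ in two cases at once: $Y=X_s$ for any $s\in[n]$, and $Y=Q$ with $s=t$. In both cases $Y$ is independent of $(X_j)_{j\ne s}$.

Write $p_V=\prod_{B\in V}p_B$. A node counted by $N(Y)$ has the form $V\cup\{B\}\subseteq Y$, where $B\notin V$ and $|L(V)|\ge2$. The last condition forces $V\subseteq X_j$ for some $j\ne s$. That event is independent of $Y$ and has probability at most $\min(1,np_V)\le(np_V)^\tau$. Hence

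$$\mathbb E\,N(Y)\;\le\;\sum_{V\subseteq\mathcal B}\;\sum_{B\in\mathcal B\setminus V}p_V\,p_B\,(np_V)^\tau\;\le\;n^\tau\Bigl(\sum_{B\in\mathcal B}p_B\Bigr)\prod_{B\in\mathcal B}\bigl(1+p_B^{1+\tau}\bigr).$$

The sum on the right is at most $\alpha^{-m}\mu=O(\log n)$. By (2) and (1), the product is at most $\exp(\eta\mu/K)\le e\,n^\eta$. Thus

$$\mathbb E\,N(Y)=O(n^{\sigma+2\eta}\log n)=O(n^{\sigma+\varepsilon}). \tag{3}$$

All three resource bounds follow from (3).

- **Query time.** Computing $Q$ as a bit array takes time $O(d)$. At each visited node we scan at most $d$ children or compute one intersection size, in time $O(d)$. The total is $O(d(1+N(Q)))$, with expectation $O(dn^{\sigma+\varepsilon})$.
- **Space.** Every node lies in some $X_s$, so there are at most $1+\sum_sN(X_s)$ nodes. A node stores only its last block, its label if it has one, and pointers to its first child and next sibling. Including the sets $X_j$, the expected space is $O(n^{1+\sigma+\varepsilon}+dn)$.
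- **Construction.** From the list $L(V)$ we find the children of $V$ and their lists in time $O(d|L(V)|)$. Summed over all nodes, $\sum_V|L(V)|=n+\sum_sN(X_s)$. So the expected time is $O(dn^{1+\sigma+\varepsilon})$.

This proves Theorem 2, and with it Theorem 1. $\blacksquare$

## 4. Remarks

**Theorem 2 can give a smaller exponent.** Take the example of [9, Figure 1] with $\alpha=2/3$, half of the frequencies equal to $1/4$, and the other half equal to $1/32$. The exponent of Theorem 1 solves

$$\tfrac89\cdot\tfrac43\cdot4^{-\rho}+\tfrac19\cdot\tfrac{96}{65}\cdot32^{-\rho}=1,$$

so $\rho\approx0.187$. When $d/\ln n$ is a large enough constant, Theorem 2 applies to the rare half alone and gives $\sigma=\ln(96/65)/\ln32\approx0.113$. I do not claim that this exponent is optimal.

**The constant $C$.** Theorem 1, here as in [9], asserts only that a suitable constant $C$ exists. For fixed $\alpha,M,c$ and small $\varepsilon$, this proof gives $C=\exp(O(\varepsilon^{-1}\log\varepsilon^{-1}))$. The estimates inside the original proof aim at a polynomial dependence on $1/\varepsilon$. The larger constant is the cost of using disjoint blocks, whose independence gives the product formulas in Steps 3 and 4.

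**Scope.** The paper [9] also contains a separate theorem on adversarial queries. It is not used in Theorem 1 and is not treated here.
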